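\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Products of free random variables and a free element of square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Arizmendi and Vargas, which express the moments and the free cumulants of a product $a$ of $k$ free random variables as sums over $k$-divisible and $k$-equal non-crossing partitions. Both are read off from one expansion of $\tau((ba)^n)$, where $b$ is an auxiliary free variable. The choice $b=1$ gives the moments, and the choice $b^2=0$, $\tau(b)=1$ gives the cumulants. Neither the formula for cumulants with products as arguments nor the description of $k$-completing partitions is needed.
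\end{abstract}

\section{Introduction and statement of results}

The free cumulants of a product of two free random variables are given by a formula of Nica and Speicher \cite{NS96},
\[
\kappa_n(a_1a_2)=\sum_{\pi\in NC(n)}\kappa_\pi(a_1)\,\kappa_{Kr(\pi)}(a_2),
\]
where $Kr$ is the Kreweras complement. Arizmendi and Vargas \cite{AV} extended it to any number of factors, and used the extension to bound the supports of free multiplicative convolutions.

Let $NC^k(n)$ be the set of \emph{$k$-divisible} non-crossing partitions of $\{1,\dots,kn\}$, those whose block sizes are multiples of $k$. Let $NC_k(n)$ be the set of \emph{$k$-equal} ones, whose blocks all have size $k$. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{AV}}]\label{main}
Let $a_1,\dots,a_k$ be free elements of a non-commutative probability space $(\mathcal A,\tau)$, and put $a=a_1\cdots a_k$. For every $n\geq1$,
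\begin{align}
\kappa_n(a)&=\sum_{\pi\in NC_k(n)}\kappa_{Kr(\pi)}(a_1,\dots,a_k),\label{cum}\\
\tau(a^n)&=\sum_{\pi\in NC^k(n)}\kappa_{Kr(\pi)}(a_1,\dots,a_k).\label{mom}
\end{align}
On the right, the list $a_1,\dots,a_k$ is understood to be repeated $n$ times.
\end{theorem}

The harder of the two formulas is (\ref{cum}). Our observation is that it is a moment formula too. If $x$ is free from $\mathcal A$, with $x^2=0$ and $\tau(x)=1$, then
\begin{equation}\label{key}
\kappa_n(a)=\tau((xa)^n).
\end{equation}
We therefore compute $\tau((ba)^n)$ once, for an arbitrary $b$ free from $\mathcal A$. The answer is the sum in (\ref{mom}), with a weight $\tau(b^s)$ for each block of size $sk$. Both formulas of the theorem, and (\ref{key}) itself, come from this one computation.

Let us compare this with earlier arguments. In \cite{AV}, the formula of Krawczyk and Speicher \cite{KS} for products as arguments writes $\kappa_n(a)$ as a sum over the so-called $k$-completing partitions, which are defined by a join in $NC(kn)$. These are matched with the $k$-equal partitions by induction, using two insertion operations. Ebrahimi-Fard, Foissy, Kock and Patras \cite{EFKP} start from the same sum and study its partitions through a partial monoid.

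The shortest earlier route we know is the first order counterpart of the argument by which Arizmendi and Mingo \cite[Section 7]{AM} prove a second order version of Theorem \ref{main}. It treats non-crossing partitions as permutations and has three steps: the formula for products as arguments, the translation of its join condition into a separation condition \cite[Lemma 14]{MST}, and a congruence modulo $k$ along the blocks. We keep one implication of the last step and dispense with the other two. No joins, M\"obius functions, permutations or inductions on partitions appear.

The ingredients are not ours. The congruence is the ``$k$-alternating'' property of \cite{AM}. Our expansion follows the standard computation of alternating moments in \cite[Lecture 14]{NS}. Equation (\ref{key}) expresses the fact that $z$, the moment series of $x$, is the unit for the boxed convolution of \cite{NS96}. What we have not seen elsewhere is the use of $x$ to obtain (\ref{cum}) together with (\ref{mom}).

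Section 2 fixes notation and states the background we use. Section 3 contains the whole proof, and Section 4 gives an example and two remarks. The Appendix, which the proof does not rely on, shows that even the standard facts used to adjoin $x$ can be replaced by an exchange of two finite sums.

\section{Preliminaries}

\subsection{Non-crossing partitions}

A partition of a finite totally ordered set $S$ is \emph{non-crossing} if there are no $p<q<r<s$ with $p,r$ in one block and $q,s$ in another. This depends only on the cyclic order of $S$. We write $NC(S)$ for the set of these partitions, and $NC(N)$ when $S=\{1,\dots,N\}$. We write $\nu\preceq\pi$ if each block of $\nu$ lies in a block of $\pi$.

Place the points $1,\bar1,2,\bar2,\dots,N,\bar N$ clockwise on a circle, with labels read modulo $N$. The \emph{Kreweras complement} $Kr(\pi)$ of $\pi\in NC(N)$ is the greatest partition of the barred points whose union with $\pi$ is non-crossing. After the bars are dropped, $Kr$ is an anti-automorphism of the poset $NC(N)$; see \cite{Kr} or \cite[Lecture 9]{NS}. Hence, for $\nu,\pi\in NC(N)$,
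\begin{equation}\label{dual}
\nu\cup Kr(\pi)\text{ is non-crossing}\iff Kr(\pi)\preceq Kr(\nu)\iff\nu\preceq\pi .
\end{equation}

\subsection{Free cumulants and free products}

A \emph{non-commutative probability space} $(\mathcal A,\tau)$ is a unital complex algebra with a linear functional satisfying $\tau(1)=1$. We assume neither positivity nor traciality. The \emph{free cumulants} are determined by the moment-cumulant formula
\begin{equation}\label{mc}
\tau(y_1\cdots y_N)=\sum_{\sigma\in NC(N)}\kappa_\sigma(y_1,\dots,y_N),
\end{equation}
where $\kappa_\sigma(y_1,\dots,y_N)$ is the product of $\kappa_s(y_{i_1},\dots,y_{i_s})$ over the blocks $\{i_1<\dots<i_s\}$ of $\sigma$. When all the arguments equal $y$, we write $\kappa_\sigma(y)$ and $\kappa_s(y)$. As in \cite{AV}, the variables $a_1,\dots,a_k$ are \emph{free} if $\kappa_s(a_{r_1},\dots,a_{r_s})=0$ whenever the indices $r_1,\dots,r_s$ are not all equal.

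Any two non-commutative probability spaces $\mathcal A$ and $\mathcal B$ embed, with their functionals, as freely independent unital subalgebras of their algebraic free product \cite[Lecture 6]{NS}. There, a cumulant vanishes if some of its arguments are taken from $\mathcal A$ and the remaining ones, at least one, from $\mathcal B$; see \cite{Sp} or \cite[Theorem 11.16]{NS}. We denote all the functionals by $\tau$.

\section{Main formulas}

\begin{proposition}\label{weighted}
Let $a_1,\dots,a_k\in\mathcal A$ be free, let $a=a_1\cdots a_k$, and let $b\in\mathcal B$. In the free product of $\mathcal A$ and $\mathcal B$,
\begin{equation}\label{master}
\tau((ba)^n)=\sum_{\pi\in NC^k(n)}\kappa_{Kr(\pi)}(a_1,\dots,a_k)\prod_{V\in\pi}\tau\big(b^{|V|/k}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $N=kn$ and $M=\{1,k+1,\dots,(n-1)k+1\}$. Write the word $(ba_1\cdots a_k)^n$ around the circle, with $b$ at the points of $M$ and $a_r$ at the points $\bar\imath$ with $i\equiv r \pmod k$. Cumulants mixing $b$ with the $a_r$ vanish, so (\ref{mc}) gives
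\begin{equation}\label{double}
\tau((ba)^n)=\sum_{\nu,\sigma}\kappa_\nu(b)\,\kappa_\sigma(a_1,\dots,a_k),
\end{equation}
where $\nu$ partitions $M$, $\sigma$ partitions the barred points, and $\nu\cup\sigma$ is non-crossing.

Write $\sigma=Kr(\pi)$. By (\ref{dual}), applied to $\nu$ completed with singletons, the admissible $\nu\in NC(M)$ are those whose blocks lie in blocks of $\pi$. Since $\pi$ is non-crossing, such a $\nu$ is an independent choice of a non-crossing partition of $V\cap M$ for each $V\in\pi$. Summing over these choices with (\ref{mc}), we get
\begin{equation}\label{summed}
\tau((ba)^n)=\sum_{\pi\in NC(N)}\kappa_{Kr(\pi)}(a_1,\dots,a_k)\prod_{V\in\pi}\tau\big(b^{|V\cap M|}\big).
\end{equation}

It remains to see that $|V|=k\,|V\cap M|$ for all $V\in\pi$ whenever $\kappa_{Kr(\pi)}(a_1,\dots,a_k)\neq0$. Go clockwise from $i\in V$ to the next element $j$ of $V$, making a full turn if $V=\{i\}$. The unbarred points passed on the way form a union of blocks of $\pi$, so the chord from $\bar\imath$ to $\overline{j-1}$ (possibly a single point) crosses no block of $\pi$. By maximality, its ends lie in one block of $Kr(\pi)$, and freeness forces
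\[
j\equiv i+1\pmod k .
\]
Thus the residue modulo $k$ increases by one at each step around $V$, and is back at its initial value after $|V|$ steps. So $k$ divides $|V|$, and each residue, in particular the residue $1$, occurs $|V|/k$ times in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathcal B=\mathbb C[x]/(x^2)$, with $\tau(1)=\tau(x)=1$. For $b=1$, Equation (\ref{master}) is (\ref{mom}). For $b=x$, the product in (\ref{master}) is $1$ if $\pi$ is $k$-equal and $0$ otherwise. Hence
\begin{equation}\label{nil}
\tau((xa)^n)=\sum_{\pi\in NC_k(n)}\kappa_{Kr(\pi)}(a_1,\dots,a_k).
\end{equation}
Now apply (\ref{nil}) with $k=1$ to the single variable $a$. The only $1$-equal partition consists of singletons, and its complement has one block. So the left side of (\ref{nil}) equals $\kappa_n(a)$, which proves (\ref{cum}).
\end{proof}

\section{An example and further remarks}

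\begin{example}
For $k=n=2$, the $2$-divisible partitions are $\{\{1,2\},\{3,4\}\}$, $\{\{1,4\},\{2,3\}\}$ and $\{\{1,2,3,4\}\}$. Equation (\ref{master}) reads
\begin{align*}
\tau(baba)={}&\tau(b)^2\big(\kappa_1(a_1)^2\kappa_2(a_2)+\kappa_2(a_1)\kappa_1(a_2)^2\big)\\
&+\tau(b^2)\,\kappa_1(a_1)^2\kappa_1(a_2)^2 .
\end{align*}
For $b=1$ this is $\tau(a^2)$. For $b=x$ the last term disappears, leaving $\tau(a^2)-\tau(a)^2=\kappa_2(a)$.
\end{example}

\begin{remark}
The $n$ copies of $a$ need not be equal. Let $\mathcal A_1,\dots,\mathcal A_k$ be free subalgebras of $\mathcal A$, take $y_i\in\mathcal A_r$ for $i\equiv r\pmod k$, and put $Y_s=y_{(s-1)k+1}\cdots y_{sk}$. With $y_i$ written at the point $\bar\imath$, the same proof gives
\[
\kappa_n(Y_1,\dots,Y_n)=\tau(xY_1\cdots xY_n)=\sum_{\pi\in NC_k(n)}\kappa_{Kr(\pi)}(y_1,\dots,y_{kn}).
\]
\end{remark}

\begin{remark}
For $b=x$, the product in (\ref{summed}) selects the partitions $\pi$ in which no block contains two points of $M$. This is the separation condition of \cite{MST,AM}. In \cite{MST} it is derived from the join condition of \cite{KS}. Here it is just the relation $x^2=0$.
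\end{remark}

\appendix

\section{Doing without free products}

The usual proof that mixed cumulants of free subalgebras vanish involves cumulants with products as arguments. We check here that no part of the difficulty has been moved into that theorem.

Keep $\mathcal A$ and $\mathcal B$ separate, and let $S(b;a_1,\dots,a_k)$ denote the finite sum on the right of (\ref{double}). The proof of Proposition \ref{weighted} shows, using only the freeness of $a_1,\dots,a_k$, that this sum equals the right side of (\ref{master}). The free product served only to show that
\begin{equation}\label{same}
S(b;a_1,\dots,a_k)=S(b;a).
\end{equation}

To see (\ref{same}) directly, sum over $\sigma$ first. Fix $\nu\in NC(M)\cong NC(n)$, and take $Kr(\nu)$ in $NC(n)$. The points of $M$ cut the barred points into $n$ consecutive groups, each spelling $a$. A chord from the $r$-th group to the $s$-th crosses no block of $\nu$ exactly when $r$ and $s$ lie in one block of $Kr(\nu)$. So an admissible $\sigma$ is an independent choice, for each $W\in Kr(\nu)$, of a non-crossing partition of the union of the groups indexed by $W$. (The same replacement of points by groups is used in \cite{KS}.) By (\ref{mc}),
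\[
S(b;a_1,\dots,a_k)=\sum_{\nu\in NC(n)}\kappa_\nu(b)\prod_{W\in Kr(\nu)}\tau\big(a^{|W|}\big).
\]
The right side involves $a_1,\dots,a_k$ only through $a$, which proves (\ref{same}). Evaluating both sides of (\ref{same}) as in Proposition \ref{weighted}, we obtain
\[
\sum_{\pi\in NC^k(n)}\kappa_{Kr(\pi)}(a_1,\dots,a_k)\prod_{V\in\pi}\tau\big(b^{|V|/k}\big)
=\sum_{\pi\in NC(n)}\kappa_{Kr(\pi)}(a)\prod_{V\in\pi}\tau\big(b^{|V|}\big).
\]
This is (\ref{mom}) for $b=1$ and (\ref{cum}) for $b=x$. In this form the proof uses only the definitions and the fact that $Kr$ is an anti-automorphism.

\end{document}
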